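\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[Davenport constants in rank three]{The Davenport and multiwise Davenport constants of groups of rank three with highly divisible first invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\simeq C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $n_1\mid n_2\mid n_3$. We prove that the conjectured value $n_1+n_2+n_3-2$ of the Davenport constant of $G$ is correct up to an error $\varepsilon n_1$ whenever $n_1$ is a multiple of an integer depending only on $\varepsilon$. No condition is imposed on $n_2/n_1$ or $n_3/n_2$. Under the same hypothesis we determine all the multiwise Davenport constants of $G$ to the same precision.
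\end{abstract}

\maketitle

\section{Introduction}

The Davenport constant $\D(G)$ of a finite abelian group $G$ is the least length that forces a sequence over $G$ to have a non-empty subsequence with sum zero. Asking for $k$ disjoint such subsequences leads to the multiwise Davenport constant $\D_k(G)$. For background we refer to \cite{GG,GH}.

All these constants are known in rank at most two. For $G\simeq C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $1<n_1\mid n_2\mid n_3$, a long-standing conjecture predicts that $\D(G)=n_1+n_2+n_3-2$. The analogous formula fails in rank four \cite{GSc}. For $n_1=2$ the conjecture is a theorem \cite{vEB,Re}, and Girard and Schmid \cite{GiS} determined the multiwise constants in that case. They found that the answer takes a different form according to whether $n_2=n_3$ or not.

In this paper we let $n_1$ grow, while keeping $n_2$ and $n_3$ completely arbitrary. We determine $\D(G)$ and every $\D_k(G)$ up to an error $o(n_1)$ as $n_1$ becomes divisible by more and more integers. The error is thus negligible even in comparison with the smallest invariant of the group. We do not settle the conjecture in its exact form, and our proof needs the divisibility hypothesis. The statements, a comparison with earlier work and an outline of the method are given in Section~\ref{sec_new}.

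\section{Preliminaries}\label{sec_prel}

We write $[a,b]$ for the set of integers between $a$ and $b$, and $C_n$ for a cyclic group of order $n$. Sequences are unordered and written multiplicatively. The length of $S$ is $|S|$, its sum is $\sigma(S)$, and $\Sigma_0(S)$ is the set of sums of its subsequences, the empty one included. We put $\dd(G)=\D(G)-1$. As usual, $\eta(G)$ and $\mathsf s(G)$ denote the least lengths forcing a non-empty zero-sum subsequence of length at most $\exp(G)$ and equal to $\exp(G)$, respectively.

For $G\simeq C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $1<n_1\mid n_2\mid n_3$ we set $\D^*(G)=n_1+n_2+n_3-2$. One always has $\D_k(G)\ge \D^*(G)+(k-1)n_3$.

\begin{conjecture}[see \cite{GG}]\label{conj}
Every finite abelian group $G$ of rank three satisfies $\D(G)=\D^*(G)$.
\end{conjecture}

Let $R$ be a zero-sumfree sequence over a finite abelian group $E$. Its \emph{deficiency} is $\dd(E)-|R|$, and its set of \emph{holes} is
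\[
\HH(R)=E\setminus(-\Sigma_0(R))=\{z\in E\colon Rz\text{ is zero-sumfree}\}.
\]
A sequence of deficiency $0$ has no holes.

We collect what we need in rank at most two. For the first assertion see \cite[Theorem 5.8.3]{GH}, and for the second see \cite{Re} and the account in \cite{GY}. The third combines \cite{GGG,Re,Sch10}; see \cite[Section 3]{Sch11}.

\begin{theorem}\label{ranktwo}
Let $E\simeq C_b\oplus C_c$ with $b\mid c$.
\begin{enumerate}
\item One has $\dd(E)=b+c-2$ and $\eta(E)=2b+c-2$.
\item If $R$ is zero-sumfree of deficiency $1$, then $\HH(R)\subseteq a+K$ for a subgroup $K$ and some $a\notin K$.
\item If $b\ge2$, the minimal zero-sum sequences of length $\D(E)$ are those of the following two types.
\begin{itemize}
\item[(I)] $e_1^{m_1-1}\prod_{k=1}^{m_2}(e_2+x_ke_1)$, where $(e_1,e_2)$ is a basis with $\ord(e_i)=m_i$, $\{m_1,m_2\}=\{b,c\}$, and $\sum x_k\equiv1\pmod{m_1}$.
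\item[(II)] $g_1^{wb-1}\prod_{k=1}^{c-(w-1)b}(g_2-y_kg_1)$, where $g_1,g_2$ generate $E$, $\ord(g_2)=c$, $w\in[1,c/b]$, the $y_k$ are non-negative integers with sum $b-1$, and $w=1$ or $bg_1=bg_2$.
\end{itemize}
\end{enumerate}
\end{theorem}

In higher rank we use four known results.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item \textup{(Alon and Dubiner \cite{AD})} There is an integer $c_0$ such that $\mathsf s(C_m^3)\le c_0m$ for all $m$.
\item \textup{(Harborth \cite{Ha})} If $q$ is a power of $2$, then $\mathsf s(C_q^r)=2^r(q-1)+1$, and hence $\eta(C_q^r)\le(2^r-1)(q-1)+1$.
\item \textup{(Luo \cite{Luo})} If $G$ is a $p$-group with $\D(G)\le2\exp(G)-1$, then $\eta(G)=2\D(G)-\exp(G)$.
\item \textup{(Yiu \cite[Theorem 9.6]{Yiu})} If $q>1$ is a power of $3$ and $G\simeq C_q\oplus C_{qm}\oplus C_{qm}$, then $\D_k(G)=\D^*(G)+(k-1)qm+\lfloor q/2\rfloor$ for all $k\ge2$.
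\end{enumerate}
\end{theorem}

If $G$ has rank three and $M\mid n_1$, then $G/MG\simeq C_M^3$. Removing short zero-sum subsequences one after another gives the standard inequalities (see \cite{DOQ,GH})
\begin{align}
\D_k(G)&\le M(\D_k(MG)-1)+\eta(C_M^3),\label{ind_D}\\
\eta(G)&\le M(\eta(MG)-1)+\eta(C_M^3),\label{ind_eta}\\
\D_k(G)&\le\max\{\D(G),\eta(G)-\exp(G)\}+(k-1)\exp(G).\label{Dk_eta}
\end{align}

We also need two geometric results. The first is due to Howe (see \cite{Sca}). The second is a covering lemma of Gao, Geroldinger, Wang and Zeng \cite[Section 4.1]{GGWZ}.

\begin{theorem}\label{howe}
A lattice polytope in $\R^3$ whose only lattice points are its vertices lies between two consecutive lattice planes.
\end{theorem}

\begin{lemma}\label{cover}
Let $v_1,\dots,v_s\in\Z^\rho$ and $\lambda_1,\dots,\lambda_s>0$. Suppose that $\sum_{v_i\notin W}\lambda_i>\rho-\dim W$ for every proper subspace $W$ of $\R^\rho$. Then every point of $\R^\rho$ is congruent modulo $\Z^\rho$ to some $\sum\xi_iv_i$ with $0<\xi_i<\lambda_i$.
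\end{lemma}

Finally, a function between abelian groups has \emph{degree at most $j$} if all its $(j+1)$-fold differences vanish. On $\Z^N$ these functions are the linear combinations of the products $\prod_k\binom{x_k}{a_k}$ with $\sum a_k\le j$. If $q$ is a power of a prime $p$, then modulo $p$ the function $\binom{x-1}{q-1}$ is the indicator of $q\Z$, and $\binom{x}{aq}\equiv\binom{\lfloor x/q\rfloor}{a}$.

\section{New results}\label{sec_new}

Our main result is an asymptotic form of Conjecture~\ref{conj}.

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is a positive integer $N$ such that
\[
\D^*(G)\le\D(G)\le\D^*(G)+\varepsilon n_1
\]
for every $G\simeq C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $N\mid n_1\mid n_2\mid n_3$.
\end{theorem}

Besides the case $n_1=2$, Conjecture~\ref{conj} is known for $p$-groups \cite{Ol} and for several special families; see \cite{BS,Sch11} and the recent work of Pop, Rad and \c{T}urca\c{s} \cite{PRT}. For $C_n^3$ it was proved asymptotically by Girard \cite{Gi}, and for all large $n$ in \cite{GGWZ}. For arbitrary $n_2$ and $n_3$, the inductive method gives $\D(G)\le\D^*(G)+O(n_1)$. That method cannot prove Theorem~\ref{main}. Indeed, a construction of Freeze and Schmid \cite{FS} shows that counting disjoint zero-sum subsequences over $C_{n_1}^3$ loses about $n_1/2$ terms.

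To state the result on the multiwise constants, put
\[
\D_k^*(G)=\D^*(G)+(k-1)n_3+
\begin{cases}\lfloor n_1/2\rfloor&\text{if $k\ge2$ and $n_2=n_3$,}\\0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{multi}
For every $\varepsilon>0$ there is a positive integer $N$ such that
\[
\D_k^*(G)\le\D_k(G)\le\D_k^*(G)+\varepsilon n_1
\]
for every $k\ge1$ and every $G\simeq C_{n_1}\oplus C_{n_2}\oplus C_{n_3}$ with $N\mid n_1\mid n_2\mid n_3$.
\end{theorem}

For $n_1=2$, the theorem of Girard and Schmid \cite{GiS} says precisely that $\D_k(G)=\D_k^*(G)$. So the dichotomy they found persists, and the extra term has size $n_1/2$. The case $n_2=n_3$, $k\ge2$ of Theorem~\ref{multi} is a short deduction from Theorem~\ref{known}(4). The other cases rest on Theorem~\ref{main}.

\begin{corollary}
Let $b\mid c$ and $k\ge1$. As $n$ runs through the factorials,
\[
\frac{\D_k(C_n\oplus C_{bn}\oplus C_{cn})}{n}\longrightarrow
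\begin{cases}\frac32+b+kc&\text{if $k\ge2$ and $b=c$,}\\1+b+kc&\text{otherwise,}\end{cases}
\]
uniformly in $b$, $c$ and $k$.
\end{corollary}

The proof of Theorem~\ref{main} is by compactness and gives no explicit $N$. We turn a family of counterexamples into a problem about weighted lattice vectors. This point of view comes from Zakharov's work on the Erd\H{o}s--Ginzburg--Ziv constant \cite{Za}, although our reduction is different. Howe's theorem then lets us run the inductive method with negligible loss until the sequence built in the subgroup $n_1G$ has deficiency $2$. Here we use long zero-sum subsequences as well as short ones, in the spirit of the complementation construction of \cite{PRT}.

At deficiency $2$, the holes usually lie on a conic over a prime field, and Olson's polynomial argument \cite{Ol} applies. This fails when $n_2=2n_1$ and $n_3/n_2>1$ is odd. For these groups we produce the missing quadratic function by a topological argument.

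The divisibility hypothesis is not a mere convenience. For instance, we use that $\eta(C_n^3)\le(7+o(1))n$ for highly divisible $n$, whereas $\eta(C_n^3)\ge8n-7$ for odd $n$ \cite{El}.

\section{Auxiliary results}

From now on we write $G\simeq C_n\oplus C_{bn}\oplus C_{cn}$ with $b\mid c$, and $E=nG\simeq C_b\oplus C_c$. We put $\T=(\Q/\Z)^2$.

We begin with the holes of long zero-sumfree sequences over $E$. A set $H\subseteq E$ is \emph{covered in degree $j$} if there are a prime $\ell$ and at most two triples $(\psi_i,\varphi_i,Z_i)$ with the following properties:
\begin{itemize}
\item $\psi_i\colon E\to\T$ is a homomorphism;
\item $\varphi_i\colon\psi_i(E)\to\F_\ell$ has degree at most $j_i$ and $\varphi_i(0)\ne0$, where $\sum j_i\le j$;
\item $Z_i$ is a set of at most $25$ zeros of $\varphi_i$, and $H\subseteq\bigcup\psi_i^{-1}(Z_i)$.
\end{itemize}
We call $R$ \emph{exceptional} if $b=2$, $c\ge6$, $c\equiv2\pmod4$, and there are $g$ of order $c$ and $h\notin\langle g\rangle$ such that
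\begin{equation}\label{exc}
R=g^{c-3}h,\qquad\text{or}\qquad 2h=2g\ \text{ and }\ R=g^ih^{c-2-i}\text{ with $i$ odd}.
\end{equation}
For both forms in \eqref{exc} one has $\HH(R)=\{g,2g\}-\{0,h\}$.

\begin{lemma}\label{holes}
Let $R$ have deficiency $j\le2$ and divide a zero-sumfree sequence over $E$ of length $\dd(E)$. Then $\HH(R)$ is covered in degree $j$, or $j=2$ and $R$ is exceptional.
\end{lemma}

\begin{proof}
There is nothing to prove for $j=0$. Let $j=2$. Then $R$ arises by deleting three terms from a minimal zero-sum sequence $U$ of length $\D(E)$.

Note that $y^{-1}(\{1,2\})$ is covered in degree $2$ whenever $y\colon E\to\Z/c\Z$ is an epimorphism and $c\ge3$. Indeed, reduce $y$ modulo a divisor of $c$ equal to $4$ or to an odd prime, and use $\binom{y-1}2$. This settles the case $b=1$, where $R=g^{c-3}$.

\medskip\noindent
\textbf{Case 1.} $b\ge3$. Choose a divisor $q$ of $b$ equal to $4$ or to an odd prime, and let $\ell$ be the prime dividing $q$. Call a coset of $qE$ \emph{full} if it is contained in $\Sigma_0(R)$. We first look for $f\colon E/qE\to\F_\ell$ of degree at most $2$, with $f(0)\neq0$, which vanishes at every coset that is not full.

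A \emph{$q$-block} is a subsequence of length $q$ with sum in $qE$. Note that $|R|=q\,\dd(qE)+2q-4$. Let $V$ be what remains of $R$ after removing some disjoint $q$-blocks. Lift $V$ to $\Z^2$ along an epimorphism $\Z^2\to E$, and let $\gamma\colon\Z^2\to\Z$ be linear. For $z\in\Z^2/q\Z^2=E/qE$ put
\[
f_0(z)=\sum_W(-1)^{|W|},\qquad f_\gamma(z)=\sum_W(-1)^{|W|}\binom{\gamma(\sigma(W))}{q}\qquad\text{in }\F_\ell,
\]
where $W$ runs over the sets of positions of $V$ with sum in $z$. The indicator of this condition has degree at most $2q-2$ jointly in $z$ and the incidence vector of $W$. An alternating sum over $W$ is a $|V|$-fold difference. So $f_0$ and $f_\gamma$ have degree at most $2q-2-|V|$ and $3q-2-|V|$, respectively. We obtain $f$ in each of the following three situations.

(A) \emph{We removed $\dd(qE)$ blocks.} Then $|V|=2q-4$. The block sums have no holes in $qE$, so every coset meeting $\Sigma_0(V)$ is full, and $V$ is zero-sumfree modulo $qE$. We take $f=f_0$.

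(B) \emph{We removed $\dd(qE)-1$ blocks, $\gamma$ equals $q$ on every non-empty subsum lying in $q\Z^2$, and every coset containing two subsums with different values of $\gamma$ is full.} Here $|V|=3q-4\ge2q-1$, so $f_0=0$. Hence $f_\gamma$ vanishes at the cosets that are not full, and $f_\gamma(0)=-1$. We take $f=f_\gamma$.

Whenever $\dd(qE)-1$ blocks have been removed, Theorem~\ref{ranktwo}(2), applied to their sums, gives a subgroup $K$ of $qE$ with two properties. A coset containing two elements of $\Sigma_0(V)$ that are incongruent modulo $K$ is full. Moreover, no non-empty subsequence of $V$ has its sum in $K$.

(C) \emph{We removed $\dd(qE)-1$ blocks, $q=3$, and $V=g^2h_1h_2h_3$, where $g,h_1$ form a basis modulo $3E$, $h_2\equiv h_1$ and $h_3\equiv h_1+g$.} Then $\sigma(V)\in3E\setminus K$, so the zero coset is full. If $h_1+h_2+h_3-g\notin K$, the cosets of $g$ and $2g$ are full. If $h_3+2g-h_i\notin K$ for some $i\in\{1,2\}$, the cosets of $h_1$ and $2h_1$ are full. Otherwise $h_3-g-h_1\equiv-3g\equiv-\sigma(V)\not\equiv0\pmod K$, so the cosets of $g+h_1$ and $2(g+h_1)$ are full. In each case we take for $f$ the indicator of a line through $0$.

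Suppose that $U$ has type (I) and that $i$ of the deleted terms equal $e_1$. Then $R$ has $m_2-3+i$ terms in $e_2+\langle e_1\rangle$, and any $2q-1$ of them contain a $q$-block by the Erd\H{o}s--Ginzburg--Ziv theorem.

If $i=3$, remove $m_2/q-1$ such blocks and as many blocks $e_1^q$ as possible. We reach (A) if $q\ge4$, and (C) if $q=3$. If $i\le2$, remove $m_1/q-1$ blocks $e_1^q$. For $m_2=q$ this gives (A). Otherwise remove also $m_2/q-2$ blocks from $e_2+\langle e_1\rangle$. Lift $e_1$ to $(1,0)$ and the other terms to $(x_k,1)$, and let $\gamma$ be the second coordinate. On subsums $\gamma$ takes values in $[0,2q-1]$. The subsums of the block sums fill $\langle qe_1\rangle+[0,m_2/q-2]qe_2$, so we are in situation (B).

Suppose that $U$ has type (II). If $g_1^{(w-1)b}g_2^{c-wb}$ divides $R$, it splits into $c/b-1$ subsequences, each with sum equal to the generator $bg_2$ of $bE$. Modulo $bE$, the rest $R'$ of $R$ arises by deleting three terms from a sequence of type (I) over $C_b^2$. Since $\HH(R)$ maps into $\HH(R')$, this case reduces to type (I).

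If $R$ has fewer than $(w-1)b$ copies of $g_1$, then $b=q=3$ and the three deleted terms equal $g_1$. Removing $w-2$ blocks $g_1^3$ and $c/3-w$ blocks $g_2^3$ leads to (C).

It remains to treat the case where $R$ has fewer than $c-wb$ copies of $g_2$. As $U$ has at least $c-wb+1$ copies, either all non-zero $y_k$ equal $1$ and at least two copies of $g_2$ were deleted, or exactly one $y_k$ equals $2$, the others are at most $1$, and three copies were deleted. Put $g_3=g_2-g_1$. After removing $\dd(qE)-1$ blocks of the forms $g_1^q$, $g_2^q$, $g_3^q$, the remainder $V$ is
\[
(g_1g_2g_3)^{q-1}\text{ with one term deleted},\qquad\text{or}\qquad g_1^{q-1}g_2^{q-1}g_3^{q-3}(g_2-2g_1).
\]
Lift $g_1$ to $(1,0)$ and $g_2-y_kg_1$ to $(-y_k,1)$. On subsums, the forms $x$, $y$ and $x+y$ take values in $[1-q,q-1]$, $[0,2q-2]$ and $[-1,2q-2]$. So two distinct subsums that are congruent modulo $q$ differ by $\pm(q,0)$, $\pm(0,q)$ or $\pm(q,-q)$. The only possible non-empty subsum in $q\Z^2$ is $(0,q)$. It occurs because $f_0=0$, and thus $qg_2\notin K$. If $qg_3\notin K$, then (B) holds with $\gamma=y$. Otherwise $qg_1\notin K$, and (B) holds with $\gamma=x+y$.

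We have now found $f$, and $z\mapsto f(-z)$ vanishes on $\HH(R)$. For $q\le5$ this completes Case 1. For $q\ge7$ we claim that the cosets that are not full lie on at most $11$ lines of $\F_q^2$. Granting this, either $f$ has at most two zeros on each of these lines, or $f$ is a product of two affine functions. In both cases $\HH(R)$ is covered in degree $2$.

For type (I), suppose first that the $m_2-3+i$ terms in $e_2+\langle e_1\rangle$ include three disjoint pairs of unequal terms. For $r\in[3,m_2-6]$, the sums of $r$ of these terms then include a translate of $\{0,d_1e_1\}+\{0,d_2e_1\}+\{0,d_3e_1\}$ with all $d_ke_1\ne0$. As $m_1\ge7$, this set does not fit into a translate of $[1,3]e_1$. Since $e_1^{m_1-4}\mid R$, we get $re_2+\langle e_1\rangle\subseteq\Sigma_0(R)$, so $8$ lines suffice. If there are no three such pairs, then $R$ is divisible by $e_1^{m_1-4}(e_2+xe_1)^{m_2-7}$ for some $x$, and $9$ lines suffice.

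In the last case of type (II), $V$ is divisible by $g_1^{q-2}g_2^{q-2}g_3^{q-3}$. Let $x\in[3,q-2]$ and $y\in[0,q-5]$. Put $x'=x$ if $x+y\le q-4$, and $x'=x-q$ if $x+y\ge q$. Then $(x',y)$ and $(x',y+q)$ are both subsums, so the coset of $(x,y)$ is full. The remaining cosets lie on $4+4+3$ lines. This proves the claim.

\medskip\noindent
\textbf{Case 2.} $b=2$. A sequence of type (II) is then of type (I) too, with $e_1=g_2$ if $w=1$ and $e_1=g_2-g_1$ otherwise. Write $E=\langle g\rangle\oplus\langle e\rangle$ with $\ord(g)=c$ and $\ord(e)=2$, and let $y$ and $X$ be the corresponding coordinates. For a suitable such basis, $U=e\prod_{k=1}^c(g+x_ke)$, or $U=g^{c-1}hh'$ with $h\notin\langle g\rangle$ and $h+h'=g$. This leaves the following possibilities.
\begin{itemize}
\item $R=e\prod_{k=1}^{c-3}(g+x_ke)$. Then $y\in\{1,2\}$ on $\HH(R)$.
\item $R=g^{c-4}hh'$. The holes in $\langle g\rangle$ are $g$ and $2g$. There are others only if $h-h'=\pm g$. We may then assume that $\{h,h'\}=\{e,g+e\}$, and again $y\in\{1,2\}$ on $\HH(R)$.
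\item $R=g^i(g+e)^{c-2-i}$ with $i$ even. Exchanging $g$ and $g+e$ if $i=0$, every hole has $y=1$ or $X=1$. We use two affine functions over $\F_2$.
\item $R$ has one of the forms \eqref{exc}. Then $R$ is exceptional unless $4\mid c$. If $4\mid c$ and $h=ag+e$, we use the function
\begin{equation}\label{quad}
\binom{y-1}{2}+a(y-1)X+\binom a2X\pmod2
\end{equation}
on $E/4E$. It has degree at most $2$ and equals $\binom{y+aX-1}2$ for $X\in\{0,1\}$.
\end{itemize}

Finally, let $j=1$. If $R$ is empty, then $E\simeq C_2$ and the claim is clear. Otherwise write $R=R'z$, so that $z\in\HH(R')$ and $\HH(R)=\HH(R')\cap(\HH(R')-z)$. If $\HH(R')$ is covered in degree $2$, let $\varphi=\prod\varphi_i\circ\psi_i$. The affine function $\varphi(\cdot+z)-\varphi$ vanishes on $\HH(R)$ but not at $0$, as required.

If $R'$ is exceptional, then $2g\notin\HH(R)$. Moreover $\HH(R)$ cannot contain all of $g$, $g-h$ and $2g-h$, since $Rg(g-h)$ is too long to be zero-sumfree. These three elements represent the non-zero classes of $E/2E$. So $\HH(R)$ avoids a subgroup of index $2$.
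\end{proof}

\medskip
We now set up the limiting objects. Fix a non-principal ultrafilter on the positive integers. Groups and sequences may depend on an index $\nu$, which we suppress. Assertions about them are meant to hold for a set of indices in the ultrafilter, limits are taken along it, and ultraproducts are marked with a star. A family of groups $G$ is \emph{divisible} if every fixed positive integer divides $n$. For $\xi\in\R^s$ we write $|\xi|=\sum\xi_i$, and we compare vectors coordinatewise.

A \emph{system of order $j$} consists of a divisible family $G$, a sequence $R$ over $E$ of deficiency $j$, and a sequence $S=S_1\cdots S_s$ over $G$, such that:
\begin{itemize}
\item $RS$ is zero-sumfree;
\item all terms of the \emph{class} $S_i$ lie in one coset $g_i+E$;
\item $|S_i|=t_in$, where $s$ and $t\in\Q_{>0}^s$ do not depend on $\nu$, and $|t|>j+3$.
\end{itemize}
The next lemma shows that the second condition can always be achieved.

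\begin{lemma}\label{finite}
Let $G$ be a divisible family, let $R$ be a sequence over $E$ of fixed deficiency $j$, and let $S$ be a sequence over $G$ of length $\tau n$, where $\tau>j+3$ is fixed. If $RS$ is zero-sumfree, then there is a system of order $j$ all of whose pairs $(E,R)$ occur in the given family.
\end{lemma}

\begin{proof}
Identify $G/E$ with $(\Z/n\Z)^3$. The limiting distributions of the terms of $S$ modulo all fixed integers define a probability measure $\mu$ on $\widehat\Z^3$. Choose $\delta\in(0,1/4)$ with $(1-4\delta)(1-\delta)\tau>j+3$.

Consider the projection to $\Q_2^3$. Split off the points of positive measure, then the lines that still have positive measure, then such planes, and keep finitely many of the resulting pieces. This gives disjoint Borel sets $A_1,\dots,A_s$ of positive measure, of total measure greater than $1-\delta$, with the following property. The normalized restriction $\mu_i$ of $\mu$ to $A_i$ projects to a measure that is carried by an affine subspace $V_i$ of $\Q_2^3$ and vanishes on the proper affine subspaces of $V_i$. Put $w_i=\tau\mu(A_i)$.

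Fix $i$ and an even integer $m$. Let $r\ge5$, and let $a_0,\dots,a_r$ be independent with law $\mu_i$. Consider the following conditions.
\begin{itemize}
\item[(a)] For each prime $\ell\mid m$, the point $a_0$ is in the affine hull of $a_1,\dots,a_r$ in $\Q_\ell^3$.
\item[(b)] Every affine function $\Q_2^3\to\Q_2$ that is rational at $a_1,\dots,a_r$ is constant on these points.
\end{itemize}
Among $r+1$ points of a three-dimensional space, at most four lie outside the affine hull of the others. By symmetry, (a) therefore holds with probability greater than $1-\delta$ if $r$ is large. Condition (b) holds almost surely. Indeed, the first $\dim V_i+1$ of the points $a_1,\dots,a_r$ span $V_i$ almost surely. Only countably many affine functions on $V_i$ are rational at these points, and each non-constant one is almost surely not rational at $a_r$.

We claim that under (a) and (b) there is $\xi\in\Z[1/m]^r$ with
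\begin{equation}\label{average}
|\xi|=1,\qquad\frac{1-\delta}r<\xi_k<\frac{1+\delta}r,\qquad\sum_{k=1}^r\xi_ka_k\in a_0+m\Z_\ell^3\quad\text{for all }\ell\mid m.
\end{equation}
Let $\mathbb A=\R\times\prod_{\ell\mid m}\Q_\ell$, and let $P$ denote the hyperplane $\sum y_k=0$ in $r$ variables. Put $P_0=\{y\in P(\Q_2)\colon\sum y_ka_k=0\}$. By (a), the conditions \eqref{average} define a non-empty open subset of $(1,0,\dots,0)+P(\mathbb A)$ that is invariant under $P_0$. So it suffices to show that $P(\Z[1/m])+P_0$ is dense in $P(\mathbb A)$.

A continuous character of $P(\mathbb A)$ that is trivial on $P(\Z[1/m])$ has the form $\chi(\sum f_ky_k)$, where $f_k\in\Z[1/m]$ and $\chi$ is the standard character of $\mathbb A/\Z[1/m]$. If it is trivial on the $\Q_2$-space $P_0$, then $\sum f_ky_k$ vanishes on $P_0$. Thus $f_k$ is an affine function of $a_k$. By (b) all $f_k$ are equal, and the character is trivial. This proves the claim.

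Consequently we can fix a power $M$ of $m$, common to all $i$, and points $\alpha_i\in\widehat\Z^3$ such that the following holds with probability greater than $1-\delta$. There are non-negative integers $x_k\le(1+\delta)M/r$ with $\sum x_k=M$ and $\sum x_ka_k\equiv M\alpha_i\pmod{Mm}$. This property depends only on the residues of $a_1,\dots,a_r$ modulo $Mm$; call such tuples of residues good.

The sequence $S$ has disjoint subsequences, one for each $i$, in which each residue $z$ modulo $Mm$ occurs at least $(1-\delta)w_i\mu_i(z)n$ times. For each good tuple, of probability $\pi$ say, form $\lfloor(1-2\delta)\pi w_in/M\rfloor$ packets consisting of $x_k$ terms of residue $a_k$ for each $k$. This uses the residue $z$ at most $(1-2\delta)(1+\delta)w_i\mu_i(z)n$ times, so the packets can be chosen disjoint. We obtain at least $(1-4\delta)w_in/M$ packets. Their sums have the form $M\gamma_i+Mmy$, with a fixed $\gamma_i\in G$ and varying $y\in G$.

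Put $M'=n/(Mm)$. By Theorem~\ref{known}(1), among any $c_0M'$ packets there are $M'$ whose elements $y$ have their sum in $M'G$. Their union has its sum in $(n/m)\gamma_i+E$. We find at least $(1-4\delta)w_im-c_0$ disjoint unions of this kind, and we replace each one by its sum. These sums lie in $G'=(n/m)G\simeq C_m\oplus C_{bm}\oplus C_{cm}$, where $mG'=E$. Together with $R$ they form a zero-sumfree sequence.

Now let $m$ run through the factorials, and for each $m$ choose an index for which the construction works. Any positive rationals $t_i<(1-4\delta)w_i$ with $\sum t_i>j+3$ give a system.
\end{proof}

Consider a system, and identify $G/E$ with the $n$-torsion of $(\Q/\Z)^3$. For $\xi\in\Q^s$ the numbers $n\xi_i$ are integers, and the class of $\sum(n\xi_i)g_i$ has bounded order. This class is therefore constant on a set of indices in the ultrafilter. We obtain a homomorphism
\[
\theta\colon\Q^s\to(\Q/\Z)^3,
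\]
whose kernel $\LL$ contains $\Z^s$. A \emph{solution} is a non-zero $\xi\in\LL$ with $0\le\xi\le t$. Any subsequence $B$ having $n\xi_i$ terms in $S_i$ for each $i$ then satisfies $\sigma(B)\in\HH(R)$.

A solution lowers the order of a system in two ways.
\begin{itemize}
\item[(R1)] If $|t-\xi|>j+2$, then $R\sigma(B)$ and $SB^{-1}$ form a system of order $j-1$.
\item[(R2)] If $|\xi|>j+2$, put $z=-\sigma(RB)$. Then $RBz$ is a minimal zero-sum sequence. So $Rz$ and $B$ form a system of order $j-1$, once an arbitrarily small positive proportion of the terms of $B$ is deleted.
\end{itemize}

The following lemma is a version of Olson's argument \cite{Ol}; compare the transfer principle of \cite{PRT}.

\begin{lemma}\label{olson}
Let $u\in\Q_{\ge0}^s$ with $|u|>j+3$, and let $q$ be a power of a prime $p$ with $q(|u|-j-3)\ge s$. Consider finitely many subgroups $\LL_i$ of $\Q^s$ containing $\Z^s$, and functions $\varphi_i\colon\LL_i\to\F_p$ of degree at most $j_i$, with $\varphi_i(0)\ne0$ and $\sum j_i\le j$. Then there is a non-zero $\xi\in\LL$ with $0\le\xi\le u$ such that $\varphi_i(\xi)\ne0$ whenever $\xi\in\LL_i$.
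\end{lemma}

\begin{proof}
Let $N=\sum\lfloor qu_k\rfloor\ge(j+3)q$. Define $\kappa\colon\Z^N\to\Q^s$ by sending $\lfloor qu_k\rfloor$ of the unit vectors to $1/q$ times the $k$-th unit vector, for each $k$.

In a suitable basis of $\Z^N$ one has $\kappa^{-1}(\LL_i)=\bigoplus d_k\Z$ with $d_k\mid q$. So $\varphi_i\circ\kappa$ is a combination of products $\prod\binom{x_k/d_k}{a_k}\equiv\prod\binom{x_k}{a_kd_k}$ with $\sum a_k\le j_i$. It therefore extends to a function on $\Z^N$ of degree at most $j_iq$.

Since $\theta\circ\kappa$ takes values in $C_q^3$, the indicator of $\kappa^{-1}(\LL)$ has degree at most $3(q-1)$. The product of this indicator and all the extensions has degree less than $N$, so its alternating sum over $\{0,1\}^N$ vanishes. It is non-zero at $0$, hence at some other point $x$ of $\{0,1\}^N$. Take $\xi=\kappa(x)$.
\end{proof}

The terms of a class may differ by elements of $E$, and $E$ need not be bounded. The next lemma allows us nevertheless to treat sums as linear functions of $\xi$.

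\begin{lemma}\label{linear}
Consider a system and at most two homomorphisms $\psi_i\colon E\to\T$. After subdividing the classes and decreasing $|t|$ arbitrarily little, there are homomorphisms $\omega_i\colon\Q^s\to\T^*$, with $\omega_i(\LL)\subseteq\psi_i(E)^*$, that have the following property.

Let $\xi$ be a solution, and let $Z_i\subseteq\T^*$ be finite sets with $\omega_i(\xi)\notin Z_i$ for all $i$. Then the original classes used by $\xi$ contain a non-empty subsequence $B$ with $\sigma(B)\in E$ and $\psi_i(\sigma(B))\notin Z_i$ for all $i$.
\end{lemma}

\begin{proof}
As $\T$ is divisible, each $\psi_i$ extends to $G$. In a given class, let $m_1\ge m_2\ge\cdots$ be the multiplicities of the values of $\psi_i$, and put $\mu_l=\lim m_l/n$. Choose a fixed $L$ with $\sum_{l>L}\mu_l$ small. Choose also $L_\nu\to\infty$ so slowly that $\lim\sum_{l\le L_\nu}m_l/n=\sum_l\mu_l$.

Make a new class from each of the first $L$ values, discard the values numbered from $L+1$ to $L_\nu$, and make one class from the rest. Do this for each $i$, and discard the classes of length $o(n)$. On every class, each $\psi_i$ is now either constant or \emph{diffuse}, meaning that it takes every value $o(n)$ times. For the $k$-th class, choose a rational $t_k$ slightly below the limit of its length divided by $n$, and choose a term $g_k$. Put $\omega_i(\xi)=\sum_k(n\xi_k)\psi_i(g_k)$.

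Given $\xi$, form $B$ by taking $n\xi_k$ terms uniformly at random from the whole $k$-th class. If $\psi_i$ is constant on each class used, then $\psi_i(\sigma(B))=\omega_i(\xi)$. Otherwise, condition on all chosen terms except one from a class on which $\psi_i$ is diffuse. This last term is uniform among at least $\delta n$ terms, for a fixed $\delta>0$. Hence $\psi_i(\sigma(B))\in Z_i$ with probability $o(1)$.
\end{proof}

We turn to the geometry of a system. The closure of $\LL$ in $\R^s$ is a closed subgroup containing $\Z^s$. By duality,
\[
\overline\LL=\{\xi\in\R^s\colon V\xi\in\Z^\rho\},\qquad V\xi=\sum\xi_iv_i,
\]
for some $\rho\ge0$ and vectors $v_1,\dots,v_s\in\Z^\rho$ spanning $\R^\rho$. We call $t_i$ the \emph{weight} of $v_i$, and write $t(I)=\sum_{i\in I}t_i$.

\begin{lemma}\label{rank}
One has $\rho\le3$. If $\rho=3$, then $\LL=\overline\LL\cap\Q^s$. Moreover, there is a solution supported on $I\subseteq[1,s]$ with $|\xi|\le1$ in each of the following cases.
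\begin{enumerate}
\item The $v_i$ with $i\in I$ lie in a subspace of codimension $e\ge0$, and $t(I)>2^{3-e}-1$.
\item $\rho=2$, the $v_i$ with $i\in I$ are all equal, and $t(I)>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The epimorphism $\Q^s\to(\Q/\Z)^\rho$ induced by $V$ factors through $\theta$. For each prime $\ell$, the number of summands $\Q_\ell/\Z_\ell$ is additive in exact sequences of subquotients of $(\Q/\Z)^3$. Hence $\rho\le3$, and for every subspace $Y$ of $\Q^s$ the divisible group $\theta(Y)$ has $\ell$-rank at most $\dim VY+3-\rho$.

If $\rho=3$, it follows that $\LL$ contains the rational kernel of $V$. Since $V\LL$ is dense in $\Z^3$, hence equal to it, we get $\LL=\overline\LL\cap\Q^s$.

Let $q$ be a large power of $2$. For $i\in I$, take $\lfloor qt_i\rfloor$ copies of the image under $\theta$ of $1/q$ times the $i$-th unit vector. In case (1) these elements lie in a copy of $C_q^{3-e}$. In case (2) they lie in a coset of a cyclic subgroup of $C_q^3$, as one sees by taking $Y=\{\xi\in\Q^I\colon|\xi|=0\}$. In both cases Theorem~\ref{known}(2) gives between $1$ and $q$ of them with sum zero.
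\end{proof}

\begin{lemma}\label{geometry}
If $|t|>6$, then for every $\delta>0$ there is a solution $\xi$ with $|\xi|<1+\delta$ or $|t-\xi|\le1$.
\end{lemma}

\begin{proof}
Assume that no solution has $|\xi|<1+\delta$.

\medskip\noindent
\textbf{Case 1.} $\rho\le2$. We derive a contradiction. Use weights $t'$ with $0<t'_i<t_i$ and $|t'|>6$, and let $C$ be the cone generated by the $v_i$. It suffices to find a real $\xi$ with $0\le\xi\le t'$ and $|\xi|\le1$ such that $V\xi$ is a lattice point in the interior of $C$. Indeed, that point is also a strictly positive combination of all the $v_i$. So $\xi$ can be moved slightly, within $\overline\LL$, into the open box $\prod(0,t_i)$, and then approximated by an element of $\LL$.

If $C=\R^\rho$, take $\xi=0$. If $\rho=1$ and $C$ is a ray, the zero vectors have weight at most $3$ by Lemma~\ref{rank}, and the other vectors yield $V\xi=\pm1$.

Let $\rho=2$. By Theorem~\ref{known}(2), vectors of $\Z^2$ of total weight greater than $3$ have a non-trivial combination in $\Z^2$ whose coefficients are non-negative, are bounded by the weights and have sum at most $1$. By Lemma~\ref{rank}, each line through $0$ carries weight at most $3$. If $C$ is a half-plane, we apply this observation to the vectors off its boundary.

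So let $C$ be pointed, with primitive generators $p_1,p_2$ of its extreme rays. Let $\tau_0$ be the weight of the zero vectors, and let $\tau_1\ge\tau_2$ be the weights of the non-zero vectors on the two rays. By Lemma~\ref{rank}, $\tau_0\le1$, $\tau_0+\tau_1\le3$, and the vectors equal to $p_i$ have weight at most $2$. Thus on each ray the multiples $mp_i$ with $m\ge2$ have weight at least $\gamma=\max\{\tau_2-2,0\}$.

Replace weight $\gamma$ of these multiples from each ray by the vector $p_1+p_2$ with weight $2\gamma$. Replace the rest of the $i$-th ray by $p_i$, with weight $\min\{\tau_i-\gamma,1\}$ decreased very slightly, and drop the zero vectors. Every combination of the new vectors respecting their weights is such a combination of the old ones, with no larger sum of coefficients. Up to an arbitrarily small amount, the weight lost is at most $2+1$. So weight greater than $3$ remains, and we obtain a lattice point. It is interior to $C$, because each $p_i$ is primitive and has weight less than $1$.

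\medskip\noindent
\textbf{Case 2.} $\rho=3$. Consider lists of distinct vectors $z_k\in\Z^3$ with positive rational weights $u_k$, together with a non-negative rational matrix $A$ with column sums in $(0,1]$, such that $z_k=\sum_iA_{ik}v_i$ and $Au=t$. Merging equal $v_i$ gives such a list, and every such list has $|u|\ge|t|>6$.

By Lemma~\ref{rank}, if $\zeta\ne0$ is rational, $0\le\zeta\le u$ and $\sum\zeta_kz_k\in\Z^3$, then $A\zeta$ is a solution with $|A\zeta|\le|\zeta|$. Our assumption therefore implies that all $u_k<1$, and that $0$ is not in the convex hull of the $z_k$.

Let $Q$ be the convex hull of $0$ and the $z_k$, and choose the list so that $Q$ has as few lattice points as possible. Suppose that a lattice point $z\in Q$ is not a vertex. Write $z=\sum a_kz_k$ over the non-zero vertices, with rational $a_k\ge0$ and $0<\sum a_k\le1$. Give $z$ additional weight $\lambda$ and decrease each $u_k$ by $\lambda a_k$, with $\lambda$ as large as possible. This gives a new list whose polytope has lost a vertex of $Q$, a contradiction.

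So the only lattice points of $Q$ are its vertices, and there are at least eight of them. A lattice polygon with this property is a triangle or a fundamental parallelogram. By Theorem~\ref{howe}, in suitable coordinates $Q$ is therefore the convex hull of two fundamental parallelograms: $\Pi_0\ni0$ at height $0$, and $\Pi_1$ at height $1$.

Since all $u_k<1$ and $|u|>6$, the vertices of $\Pi_1$ have total weight $3+f$ with $0<f<1$, and each has weight greater than $f$. The three non-zero vertices of $\Pi_0$ have total weight greater than $3-f$, so each has weight greater than $1-f$. Hence every point of $\Pi=(1-f)\Pi_0+f\Pi_1$ has the form $\sum\zeta_kz_k$ with $0\le\zeta\le u$ and $|\zeta|\le1$.

The set $\Pi$ lies at height $f$. It is a translate of the sum of four segments, given by two bases of $\Z^2$ with weights $1-f,1-f$ and $f,f$. Apply Lemma~\ref{cover} with slightly larger weights and pass to the limit. This shows that the lattice translates of $\Pi$ cover its plane.

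As $\sum u_kz_k$ has height $3+f$, we can choose $\zeta$ as above with $\sum(u_k-\zeta_k)z_k\in\Z^3$. Once this lattice point is fixed, the conditions on $\zeta$ define a rational polytope, so $\zeta$ may be taken rational. Then $\xi=t-A\zeta$ is a solution with $|t-\xi|\le1$.
\end{proof}

The last two lemmas deal with systems of small order.

\begin{lemma}\label{small}
There is no system of order $0$ or $1$. In a system of order $2$, the sequence $R$ is exceptional.
\end{lemma}

\begin{proof}
Consider a system of order $j\le2$. It has a solution, by Lemma~\ref{olson} applied with no functions. If $j=2$, it even has two solutions with sum at most $t$. To see this, take $\lfloor qt_i\rfloor$ copies of the image under $\theta$ of $1/q$ times the $i$-th unit vector, for a large power $q$ of $3$, and use $\D_2(C_q^3)<9q/2$. Hence $R$ divides a zero-sumfree sequence of length $\dd(E)$.

By Lemma~\ref{holes}, it remains to exclude that $\HH(R)$ is covered in degree $j$. Suppose it is, with prime $\ell$ and triples $(\psi_i,\varphi_i,Z_i)$. We may assume that the number of triples and the degree bounds do not depend on $\nu$. Apply Lemma~\ref{linear}. The sets $Z_i^*$ are finite, so every solution $\xi$ satisfies $\omega_i(\xi)\in Z_i^*$ for some $i$.

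If $\ell$ is constant, this contradicts Lemma~\ref{olson}, applied to the functions $\varphi_i^*\circ\omega_i$ on $\LL$ and a large power of $\ell$.

Otherwise the ultraproduct of the fields $\F_\ell$ has characteristic $0$. Let $\Gamma_i\subseteq\psi_i(E)^*$ be the subgroup generated by $Z_i^*$ and $\omega_i(\Z^s)$. It is finitely generated and $\varphi_i^*$ has finite degree. So the values of $\varphi_i^*$ on $\Gamma_i$ generate a finitely generated group, which is free. Choose a homomorphism from this group to $\Z$ that does not vanish at $\varphi_i^*(0)$.

Composing, we get an integer-valued function of degree at most $j_i$ on $\LL_i=\omega_i^{-1}(\Gamma_i)\supseteq\Z^s$. It is non-zero at $0$ and vanishes on $\omega_i^{-1}(Z_i^*)$. Reducing these functions modulo a large prime $p$ contradicts Lemma~\ref{olson} with $q=p$.
\end{proof}

For exceptional $R$ we need to make the terms of one more subsequence available.

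\begin{lemma}\label{lift}
Let $(R,S)$ be a system of order $2$, with $R$ exceptional and $g,h$ as in \eqref{exc}. Then there is no system $(R',SB)$ of order $3$, obtained by adding classes to $S$, such that $|B|\le n$ and $\HH(R')=\{g,2g,3g\}-\{0,h\}$.
\end{lemma}

\begin{proof}
Suppose there is one. The symbols $t$, $\LL$, $v_i$ refer to this larger system, and $I$ indexes the classes of $S$. Apply Lemma~\ref{linear} to an embedding $E\to\T$, keeping $t(I)>5$ and $|t|>6$. We get a homomorphism $\omega\colon\LL\to E^*$ such that every solution $\xi$ satisfies
\[
\omega(\xi)=Yg-Xh\qquad\text{with }Y\in\{1,2,3\},\ X\in\{0,1\}.
\]
Moreover $Y\le2$ if $\xi$ is supported on $I$. We call $(Y,X)$ the \emph{label} of $\xi$. Modulo $2$, the function $X$ extends to the homomorphism $\LL\to\Z/2\Z$ given by $E\to E/\langle g\rangle$.

Let $a$ be the integer of least absolute value with $2h=2ag$, provided that $|a|\le2$; otherwise put $a=0$. For a solution set $y(\xi)=Y-aX$. We show that $y$ extends to a homomorphism $\LL\to\Z$. Formula \eqref{quad} then defines a function $\LL\to\F_2$ of degree at most $2$. It is non-zero at $0$ and vanishes at all solutions supported on $I$. Since $t(I)>5$, this contradicts Lemma~\ref{olson}.

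\medskip\noindent
\textbf{Step 1.} \emph{If $\xi_1,\dots,\xi_4$ are solutions with $\xi_1+\xi_2=\xi_3+\xi_4$, then $y(\xi_1)+y(\xi_2)=y(\xi_3)+y(\xi_4)$. If $\xi$ and $2\xi$ are solutions, then $y(2\xi)=2y(\xi)$.}

Let $\Delta=Y_1+Y_2-Y_3-Y_4\in[-4,4]$. If $X_1+X_2=X_3+X_4$, then $c\mid\Delta$, so $\Delta=0$. Otherwise we may assume that $X_1=X_2=1$ and $X_3=X_4=0$. Then $\Delta g=2h$, which gives $\Delta=2a$ as required, unless $c=6$ and $(a,\Delta)$ is $(1,-4)$ or $(-1,4)$.

To exclude these two cases, call two solutions \emph{disjoint} if their sum is at most $t$. Lemma~\ref{olson} gives the following for every rational $u$ with $0\le u\le t$. If $|u|>3$, there is a solution $\xi\le u$ with $\xi\ne u$. If $|u|>4$, it can be chosen with $\omega(\xi)$ in any prescribed subgroup of index $2$.

Let $c=6$ and $a=1$. Then $\xi_1,\xi_2$ have label $(1,1)$ and $\xi_3,\xi_4$ have label $(3,0)$. A solution of label $(1,1)$ is not a sum of two solutions, so $|\xi_1|,|\xi_2|\le3$. No solution is disjoint from one of label $(3,0)$, so $|\xi_3|,|\xi_4|\ge|t|-3>3$. This is a contradiction.

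Let $c=6$ and $a=-1$. We first show that two solutions with $X=1$ are never disjoint. The only possible additions of their labels are
\[
(2,1)+(3,1)=(1,0)\qquad\text{and}\qquad(3,1)+(3,1)=(2,0).
\]
The solutions disjoint from one of label $(3,1)$ have $X=1$. Those disjoint from one of label $(2,1)$ have label $(1,0)$ or $(3,1)$. In either case their values avoid a subgroup of index $2$. So both summands have $|\xi|\ge|t|-4>2$, and their sum has $|\xi|>4$.

On the other hand, the solutions properly below one of label $(1,0)$ have $X=1$, and those properly below one of label $(2,0)$ have label $(1,0)$ or $(3,1)$. So the sum has $|\xi|\le4$, which is absurd.

It follows that a solution of label $(1,0)$ is not a sum of two solutions, and that no solution is disjoint from one of label $(3,1)$. Hence $|\xi_3|,|\xi_4|\le3<|\xi_1|,|\xi_2|$, again a contradiction.

For the second assertion, if $X(\xi)=0$, then $\xi$ and $2\xi$ must have labels $(1,0)$ and $(2,0)$. If $X(\xi)=1$, then $\Delta=2Y(\xi)-Y(2\xi)$ satisfies $\Delta g=2h$ and lies in $\{0,2,4\}$. So $\Delta=2a$, unless $c=6$ and $a=-1$. In that case $\xi$ would be disjoint from itself, which we have just excluded.

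\medskip\noindent
\textbf{Step 2.} \emph{With $O=\prod(0,t_i/2)$, one has $O+\LL=\R^s$.}

By (R1) and Lemma~\ref{small}, no solution supported on $I$ has $|\xi|\le1$. The classes of $B$ have total weight at most $1$. So by Lemma~\ref{rank}, a subspace of $\R^\rho$ of codimension $1$ carries weight at most $4$, and one of codimension $2$ carries weight at most $2$.

A subspace of codimension $3$ carries no weight. Indeed, if $\rho=3$ and $v_i=0$, then four small multiples of the $i$-th unit vector are solutions with sum at most $t$. This is impossible, as $R'$ has deficiency $3$.

Since $|t|>6$, the weights $t_i/2$ satisfy the hypothesis of Lemma~\ref{cover}. Thus $O+\overline\LL=\R^s$, and the assertion follows because $O$ is open.

\medskip\noindent
\textbf{Step 3.} \emph{The function $y$ extends to a homomorphism.}

Let $u\in\LL\cap(O-O)$. Choose $x$ with $x,x+u\in O$, and by Step 2 choose $\xi\in\LL\cap(x+O)$. Then $\xi$ and $\xi+u$ are solutions, and we put $\partial(u)=y(\xi+u)-y(\xi)$. By Step 1, every pair of solutions with difference $u$ gives the same value. If $u,u'\in\LL$ and $x,x+u,x+u+u'\in O$, the same choice of $\xi$ shows that $\partial(u)+\partial(u')=\partial(u+u')$.

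So $(\lambda,\lambda')\mapsto\partial(\lambda'-\lambda)$ is a \v{C}ech $1$-cocycle for the cover of $\R^s$ by the open convex sets $\lambda-O$ with $\lambda\in\LL$. As $\R^s$ is simply connected, it is a coboundary. That is, there is $F\colon\LL\to\Z$ with $F(0)=0$ and $F(\lambda+u)-F(\lambda)=\partial(u)$ for all $\lambda\in\LL$ and $u\in\LL\cap(O-O)$. These $u$ generate $\LL$, because $\R^s$ is connected. Hence $F$ is a homomorphism.

For $x\in O$, all elements of $\LL\cap(x+O)$ are solutions, and $y-F$ takes a single value on them. This value is locally constant in $x$, hence constant. Taking $x=\xi/2$, we see that $y-F$ is constant on the solutions $\xi$ in the open box $2O$.

For an arbitrary solution $\xi$, choose $\lambda\in\LL\cap(\xi/2+O)$. Then $\lambda\in2O$ and $\lambda-\xi\in O-O$, so $y-F$ has the same value at $\xi$ as at $\lambda$. Finally, for $\xi\in\LL\cap O$ the equality $y(2\xi)=2y(\xi)$ shows that this constant is $0$.
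\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Only the upper bound needs proof. Suppose it fails for some $\varepsilon>0$ and every $N$. Since $\D^*(G)=(\dd(E)+3)n-2$, there are a rational $\varepsilon'>0$, a divisible family $G$, and zero-sumfree sequences over $G$ of length $(\dd(E)+3+\varepsilon')n$.

Put $j=\min\{\dd(E),\max\{c_0,5\}\}$; we may assume that $j$ does not depend on $\nu$. By Theorem~\ref{known}(1), we can successively remove $\dd(E)-j$ non-empty subsequences of length at most $n$ with sum in $E$. Their sums form a sequence of deficiency $j$, and at least $(j+3+\varepsilon')n$ terms remain. Lemma~\ref{finite} gives a system of order $j$.

While the order is at least $4$, we have $|t|>7$. So Lemma~\ref{rank}(1) gives a solution with $|\xi|\le1$, and we apply (R1). At order $3$, Lemma~\ref{geometry} allows us to apply (R1) or (R2), decreasing $|t|$ by less than $1+\delta$. We choose $\delta$ smaller than the initial value of $|t|-j-3$. We end with a system $(R,S)$ of order at most $2$. By Lemma~\ref{small}, its order is $2$ and $R$ is exceptional.

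In particular $\dd(E)=c\ge6$, so $j\ge5$. Thus two terms of $R$ are the sums of the subsequences removed at orders $5$ and $4$, both of length at most $n$. In either form of \eqref{exc}, at most one term of $R$ has multiplicity less than $3$. So one of these two subsequences, say $B$, has a sum of multiplicity at least $3$ in $R$. Exchanging $g$ and $h$ in the second form if necessary, we have $\sigma(B)=g$. The sequence $R'=Rg^{-1}$ then satisfies
\[
\HH(R')=\{g,2g,3g\}-\{0,h\}.
\]

The sequence $R'SB$ is zero-sumfree. This is clear if the last step was (R1). If it was (R2), the minimal zero-sum sequence formed there remains minimal when the term $\sigma(B)$ is replaced by $B$, because it is still a zero-sumfree sequence with one term adjoined.

By the choice of $\delta$, the classes of $SB$ have total weight greater than $6$. So $(R',SB)$ is a system of order $3$, contradicting Lemma~\ref{lift}.
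\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
By Theorem~\ref{main} we may assume that $k\ge2$. Below, $o(1)$ denotes a quantity that is arbitrarily small, uniformly in $b$, $c$ and $k$, once $n$ is a multiple of a suitable integer.

Suppose first that $b=c$. Let $q$ be a large power of $3$ dividing $n$. By \eqref{ind_D} with $M=n/q$, together with Theorem~\ref{known}(1) and (4),
\[
\D_k(G)\le\Bigl(\frac32+b+kc+\frac{c_0}q\Bigr)n,
\]
which gives the upper bound.

For the lower bound we use a form of the constructions in \cite{FS,Yiu}. Let $e_1,e_2,e_3$ be a basis with orders $n,m,m$, where $m=cn$, and put $r=\lfloor n/2\rfloor$. The sequence
\[
e_1^{n-1}e_2^{m-1}e_3^{m-1}(e_1+e_2)^r(e_1+e_3)^r(e_2+e_3)^{(k-1)m-r}
\]
has length $\D_k^*(G)-1$. Suppose that it has $k$ disjoint non-empty zero-sum subsequences. Only $km-1$ terms involve $e_2$, so one of these subsequences does not involve $e_2$. It must contain $e_1+e_3$. Likewise, another one does not involve $e_3$ and contains $e_1+e_2$. Each of the two has at least $n$ terms involving $e_1$. But there are at most $2n-1$ such terms, a contradiction.

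Now suppose that $b<c$, so that the lower bound is the standard one. By \eqref{Dk_eta} and Theorem~\ref{main}, it suffices to prove that
\begin{equation}\label{etabound}
\eta(G)\le(1+b+2c+o(1))n.
\end{equation}
Inequality \eqref{ind_eta}, with Theorem~\ref{known}(1) and (2), gives $\eta(C_n^3)\le(7+o(1))n$. Applying \eqref{ind_eta} again with $M=n$, we get $\eta(G)\le(2b+c+4+o(1))n$. This proves \eqref{etabound} for $c\ge b+3$.

The remaining pairs $(b,c)$ are $(1,2)$, $(1,3)$ and $(2,4)$. Let $p$ be the prime dividing $c$, let $q$ be a large power of $p$ dividing $n$, and put $M=n/q$. Then $MG$ is a $p$-group with $\D(MG)=(1+b+c)q-2\le2cq-1$ by \cite{Ol}. By Theorem~\ref{known}(3) and \eqref{ind_eta},
\[
\eta(G)\le\Bigl(2+2b+c+\frac{c_0}q\Bigr)n.
\]
Since $c\ge b+1$, this proves \eqref{etabound} in these cases too.
\end{proof}

\end{document}
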